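\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{plain}
\swapnumbers
\newtheorem*{Covers}{Universal Covers of Closed Locally Homogeneous Three-Manifolds}
\theoremstyle{definition}
\newtheorem*{Structure}{Structure of the Paper}

\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Sc}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Heat Invariants of Elliptic Three-Manifolds]{Heat Invariants of Elliptic Three-Manifolds and Positive Ricci Curvature}
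\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose two closed locally homogeneous three-manifolds have the same first four heat invariants, are not locally isometric, and one of them is elliptic. Lin, Schmidt and Sutton proved that $(1)$ the other is elliptic too, $(2)$ the orders of their fundamental groups differ, $(3)$ neither Ricci tensor is degenerate and $(4)$ neither metric is close to a round one. We give a short proof that does not use the results of their two papers on the subject. It rests on a single inequality, which forces both metrics to have positive Ricci curvature; the four conclusions then follow directly. We also obtain $(4)$ with the optimal constant, and exhibit lens spaces that satisfy the hypotheses.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A closed locally homogeneous surface has constant curvature, and that constant can be read from the heat invariants of its Laplacian (cf.\ \cite{Berger}). In dimension three the local models depend on as many as three parameters. They are described by the following classical consequence of the work of Singer \cite{Singer} and Sekigawa \cite{Sekigawa} and of the classification of the Thurston geometries \cite[\S5]{Scott}; the list is also recalled in \cite[\S1.1]{LSS1}. All manifolds in this article are connected.

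\begin{Covers}
The universal Riemannian cover of a closed locally homogeneous three-manifold is either
\begin{enumerate}
\item[(U)] a simply-connected unimodular Lie group with a left-invariant metric, or
\item[(S)] one of the symmetric spaces $\mathbb H^3$, $\mathbb H^2\times\R$ and $\mathbb S^2\times\R$, up to scale.
\end{enumerate}
\end{Covers}

\noindent
A closed three-manifold is \emph{elliptic} if it admits a metric of constant positive curvature. Its universal cover is compact, so every locally homogeneous metric on it is covered by a left-invariant metric on the group $S^3$.

\subsection{Hearing the local geometry of an elliptic three-manifold}
Our purpose is to give a simple proof of the main theorem of Lin, Schmidt and Sutton \cite[Theorem 1.4]{LSS2}, in the following sharper form. Here $a_j$ denotes the $j$-th heat invariant and $\Scal$ the scalar curvature.

\begin{thm}\label{thm:Main}
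Let $(M,g)$ and $(M',g')$ be closed locally homogeneous three-manifolds with $a_j(M,g)=a_j(M',g')$ for $0\le j\le 3$. Assume that $M$ is elliptic and that $g$ and $g'$ are not locally isometric. Then
\begin{enumerate}
\item $M'$ is elliptic;
\item $|\pi_1(M)|\neq|\pi_1(M')|$;
\item the Ricci tensors of $g$ and $g'$ are positive definite, hence non-degenerate;
\item both metrics satisfy $|\Ric|^2>\frac12\Scal^2$.
\end{enumerate}
\end{thm}

\noindent
In \cite{LSS2}, statement (3) asserts only non-degeneracy, and statement (4) says that the metrics are ``sufficiently far'' from constant positive curvature, meaning that their lifts avoid a fixed neighborhood of the round metrics. A round metric has $|\Ric|^2=\frac13\Scal^2>0$, so $|\Ric|^2<\frac12\Scal^2$ defines such a neighborhood. Example~\ref{exa:Lens} shows that $\frac12$ cannot be increased.

\begin{cor}\label{cor:Fixed}
Locally homogeneous metrics on one elliptic three-manifold that have the same $a_0,\dots,a_3$ are locally isometric. Left-invariant metrics on $S^3$, or on $\SO(3)$, that have the same $a_0,\dots,a_3$ are isometric.
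\end{cor}

\subsection{Earlier arguments}
The statement about $S^3$ and $\SO(3)$ is due to Schmidt and Sutton \cite{SS}, who used heat invariants. Lauret \cite{Lauret} showed that the spectrum determines these metrics by computing the first eigenvalue, and there are analogues for the Dirac operator \cite{KS} and for the Hodge Laplacian on one-forms \cite{HL}. These results compare metrics on $S^3$ or on $\SO(3)$ only.

The proof of \cite[Theorem 1.4]{LSS2} takes (1), (4) and part of (3) from the main theorem of the preceding paper \cite{LSS1}. For (2), it solves a quadratic equation and selects a root by a case analysis on two signs. The last case needs a second quadratic, the discriminant of a cubic and a calculus lemma. Degenerate Ricci tensors are handled by a further argument. (Theorem numbers and comparisons refer to the arXiv versions of these two papers.)

We keep the starting point of that work. The expression of the heat invariants through Milnor's parameters comes from \cite[\S4]{LSS2} and is rederived below. The idea that these invariants leave at most two candidates for the Ricci eigenvalues goes back to \cite[\S2]{LSS1}, a paper that also acknowledges contributions of Schueth, and the quantity we call $K$ appears in \cite[Theorem 1.1]{LSS1}.

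What we add is the inequality of Lemma~\ref{lem:Inequality} and the following way of using it. The heat invariants determine the first two symmetric functions of the Ricci eigenvalues, together with one more number $E$. Let $D$ and $D'$ be the determinants of $\frac12\Ric$ for a pair as in the theorem. Then $E=5(D+D')$. On the other hand, $E>10D$ for every left-invariant metric on $S^3$ whose Ricci tensor is not positive definite, and this cannot hold for both members of the pair. Once the Ricci curvature is known to be positive, (1), (2) and (4) are nearly immediate. Besides the list of covers above, we quote only Milnor's description of unimodular groups and the general formulas for $a_0,\dots,a_3$.

\begin{Structure}
Section~\ref{sec:Heat} computes the heat invariants. Section~\ref{sec:Proof} proves Theorem~\ref{thm:Main} and Corollary~\ref{cor:Fixed}. Section~\ref{sec:Examples}, which the proof does not use, shows by examples that both statements are sharp.
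\end{Structure}

\section{Heat invariants of locally homogeneous three-manifolds}\label{sec:Heat}

The aim of this section is to replace $a_1,a_2,a_3$ by three more convenient numbers $A,C,E$, and to evaluate these on the groups of type (U). We write $P_1,P_2,P_3$ for the elementary symmetric polynomials in three variables. In formulas involving the indices $i,j,k$, the triple $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

\subsection{The heat invariants in terms of the Ricci tensor}
The heat invariants of a closed Riemannian $d$-manifold are defined by $\operatorname{Tr}e^{-t\Delta}\sim(4\pi t)^{-d/2}\sum_j a_jt^j$ as $t\searrow0$. The first four are \cite{Sakai,Tanno}
\begin{gather*}
a_0=\vol(M),\qquad a_1=\frac16\int_M\Scal,\qquad
a_2=\frac1{360}\int_M\big(5\Scal^2-2|\Ric|^2+2|R|^2\big),\\
a_3=\frac{1}{9\cdot7!}\int_M\big(W-142|\nabla\Scal|^2-26|\nabla\Ric|^2-7|\nabla R|^2\big),
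\end{gather*}
where
\[
W=35\Scal^3+42\Scal\,(|R|^2-|\Ric|^2)-36T_1+20T_2-8T_3+24T_4 .
\]
In an orthonormal frame, with $\rho=\Ric$ and the sign for which $R_{1212}$ is a sectional curvature, the $T$'s are the contractions
\begin{align*}
T_1&=\rho_{ab}\rho_{bc}\rho_{ca}, & T_2&=\rho_{ac}\rho_{bd}R_{abcd},\\
T_3&=\rho_{ab}R_{acde}R_{bcde}, & T_4&=R_{abcd}R_{cdef}R_{efab}.
\end{align*}

For a locally homogeneous three-manifold, denote the Ricci eigenvalues by $2n_1,2n_2,2n_3$ and define the constants
\begin{gather*}
A=P_1(n),\qquad C=P_2(n),\qquad D=P_3(n),\qquad K=A^2-4C,\\
E=\tfrac18|\nabla\Ric|^2+14D+2A^3-10AC .
\end{gather*}
Thus $\Scal=2A$ and $|\Ric|^2=4(A^2-2C)$, so that
\begin{equation}\label{eq:K}
|\Ric|^2-\tfrac12\Scal^2=2K .
\end{equation}

\begin{prop}\label{prop:Heat}
On a closed locally homogeneous three-manifold,
\[
\frac{a_1}{a_0}=\frac A3,\qquad \frac{a_2}{a_0}=\frac{3A^2-4C}{30},\qquad
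\frac{a_3}{a_0}=\frac{184A^3-576AC-48E}{7!}.
\]
Hence two such manifolds have the same $a_0,\dots,a_3$ if and only if they have the same volume and the same $A$, $C$ and $E$.
\end{prop}

\begin{proof}
All the integrands are constant. Every algebraic curvature tensor in dimension three satisfies $|R|^2=4|\Ric|^2-\Scal^2$, and the first two formulas follow. The same identity applied to $\nabla_XR$ gives $|\nabla R|^2=4|\nabla\Ric|^2$, whence
\[
7!\,a_3/a_0=W/9-6|\nabla\Ric|^2 .
\]
In an orthonormal Ricci eigenbasis $e_1,e_2,e_3$ the curvature operator is diagonal, and the plane $e_i^\perp$ has curvature $\kappa_i=A-2n_i$. Therefore
\[
T_1=8\sum n_i^3,\quad T_2=8\sum\kappa_in_jn_k,\quad
T_3=4\sum n_i(\kappa_j^2+\kappa_k^2),\quad T_4=8\sum\kappa_i^3 .
\]
So $W$ is a symmetric cubic form in $n$, that is, a linear combination of $A^3$, $AC$ and $D$. Three values determine it:
\[
\begin{array}{c|ccc|cccc|c}
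n&\Scal&|\Ric|^2&|R|^2&T_1&T_2&T_3&T_4&W/9\\ \hline
(1,0,0)&2&4&12&8&0&8&8&88\\
(1,1,0)&4&8&16&16&16&32&64&512\\
(1,1,1)&6&12&12&24&24&24&24&840
\end{array}
\]
We find $W/9=88A^3-96AC-672D$, which gives the third formula.
\end{proof}

\subsection{Unimodular groups}
Let $G$ be of type (U); the left-invariant metric $g$ is understood to be part of the data. By \cite[\S4]{Milnor}, $G$ has a left-invariant orthonormal frame with $[X_j,X_k]=\lambda_iX_i$, and if we define $\mu_1,\mu_2,\mu_3$ by $\lambda_i=\mu_j+\mu_k$, then $X_i$ is a Ricci eigenvector with
\[
n_i=\mu_j\mu_k .
\]
Moreover, $G$ is compact, and then equal to $S^3$, exactly when the $\lambda_i$ are non-zero and of one sign. Put
\[
p=P_1(\mu),\qquad r=P_3(\mu),\qquad B=\lambda_1\lambda_2\lambda_3 .
\]
Since $n_i=\mu_j\mu_k$ and $\lambda_i=p-\mu_i$, we have
\begin{equation}\label{eq:Dictionary}
A=P_2(\mu),\qquad C=pr,\qquad D=r^2,\qquad B=Ap-r .
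\end{equation}

By reordering and negating the frame we can permute the $\mu_i$ at will and replace $\mu$ by $-\mu$. Unless stated otherwise we choose the sign so that $p\ge0$. As $\sum\lambda_i=2p$, a compact $G$ then has all $\lambda_i>0$, and so $p>0$ and $B>0$. The triple $(p,A,r)$ determines the $\mu_i$ up to order, and hence determines $G$ up to isometric isomorphism.

\begin{lem}\label{lem:Groups}
Let $G$ be of type \textup{(U)}.
\begin{enumerate}
\item $E=Kp^2+5D$.
\item If $G$ is compact, its volume is $16\pi^2/B$. If in addition $\Ric$ is positive definite, every manifold with universal Riemannian cover $G$ is elliptic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Koszul's formula gives $\nabla_{X_i}X_i=0$, $\nabla_{X_i}X_j=\mu_iX_k$ and $\nabla_{X_i}X_k=-\mu_iX_j$. Up to symmetry, the only components of $\nabla\Ric$ that can be non-zero are thus $(\nabla_{X_i}\Ric)(X_j,X_k)=2\mu_i(n_j-n_k)$. Using $\mu_i(n_j+n_k)=A\mu_i-r$ and $\mu_i^2n_jn_k=r\mu_i^3$, we get
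\begin{align*}
\tfrac18|\nabla\Ric|^2&=\sum\mu_i^2(n_j-n_k)^2=\sum\big((A\mu_i-r)^2-4r\mu_i^3\big)\\
&=A^2(p^2-2A)-2Apr+3r^2-4r(p^3-3Ap+3r)\\
&=Kp^2-2A^3+10AC-9D .
\end{align*}
Substitute this in the definition of $E$.

(2) The fields $Y_i=2X_i/\sqrt{\lambda_j\lambda_k}$ satisfy $[Y_j,Y_k]=2Y_i$, so the metric $g_0$ that makes them orthonormal is that of the unit sphere, of volume $2\pi^2$. The product of their $g$-lengths is $8/B$, which gives the volume. If $\Ric$ is positive definite, then $4g_0(X_i,X_i)=\lambda_j\lambda_k=A+\mu_i^2=A+D/n_i^2$. This says that $g_0=g\big((\tfrac A4I+D\Ric^{-2})\,\cdot\,,\cdot\,\big)$, with $\Ric$ viewed as an endomorphism. So $g_0$ is preserved by every isometry of $g$ and descends to every quotient.
\end{proof}

\section{On pairs with the same first four heat invariants}\label{sec:Proof}

We first prove two lemmas about groups of type (U). They are combined in Proposition~\ref{prop:Pair}, from which the theorem follows. Primes mark the quantities attached to a second group $G'$.

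\subsection{An inequality and a test for compactness}

\begin{lem}\label{lem:Inequality}
If $G$ is compact and $C\le0$, then $E>10D$.
\end{lem}

\begin{proof}
From $\lambda_i=p-\mu_i$ we get $P_1(\lambda)=2p$ and $P_2(\lambda)=p^2+A$, so
\[
\Sigma:=\sum\lambda_i^2(\lambda_j+\lambda_k)=P_1(\lambda)P_2(\lambda)-3B=2p^3-Ap+3r .
\]
By Lemma~\ref{lem:Groups}(1) and \eqref{eq:Dictionary},
\[
E-10D=A^2p^2-4p^3r-5r^2=B^2-2r\Sigma .
\]
This is positive, because $B>0$, $\Sigma>0$ and $r=C/p\le0$.
\end{proof}

\begin{lem}\label{lem:Compact}
Suppose $G$ and $G'$ have the same $A$ and $C$, and $D'>D$. If $G$ is compact, so is $G'$.
\end{lem}

\begin{proof}
Let $m$ be the median of $n_1,n_2,n_3$. We claim that a group of type (U) is compact if and only if $m<A$. To see this, choose the frame so that $\mu_1\le\mu_2\le\mu_3$ and $\mu_2\ge0$. Then $n_1$ is the largest of the $n_i$, so $m=\max(n_2,n_3)$. Since $A-n_2=\mu_2\lambda_2$ and $A-n_3=\mu_3\lambda_3$, the condition $m<A$ means that both products are positive. As $\lambda_1\ge\lambda_2\ge\lambda_3$ and $2\mu_3\ge2\mu_2\ge\lambda_3$, this holds exactly when all $\lambda_i>0$. The $\lambda_i$ cannot all be negative, because $\lambda_1\ge0$, and the claim follows.

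Now let $h(t)=t^3-At^2+Ct$. The $n_i$ are the roots of $h-D$, and the $n_i'$ are those of $h-D'$. By Rolle's theorem, $m$ and $m'$ lie in the closed interval between the critical points of $h$, on which $h$ decreases. Since $h(m')=D'>D=h(m)$, we have $m'<m<A$.
\end{proof}

\subsection{The proofs of Theorem~\ref{thm:Main} and Corollary~\ref{cor:Fixed}}

\begin{prop}\label{prop:Pair}
Let $G$ and $G'$ be of type \textup{(U)}, with the same $A$, $C$ and $E$. Suppose that $G$ is compact and is not isometrically isomorphic to $G'$. Then all $\mu_i$ and $\mu_i'$ are positive, $K>0$, and $B\ne B'$.
\end{prop}

\begin{proof}
Recall that $p>0$ and $p'\ge0$, and set $s=r'/p$. The equality $pr=C=p'r'$ gives
\[
r'=sp,\qquad r=sp' .
\]
If $p=p'$, then $r=r'$ and the groups are isometrically isomorphic; hence $p\neq p'$. By Lemma~\ref{lem:Groups}(1), the equality of the two values of $E$ reads $(K-5s^2)(p^2-p'^2)=0$. Therefore
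\begin{equation}\label{eq:Exchange}
K=5s^2\qquad\text{and}\qquad E=5s^2p^2+5D=5(D+D').
\end{equation}

Suppose $C\le0$. Lemma~\ref{lem:Inequality} gives $E>10D$, that is, $D'>D$. Then $G'$ is compact by Lemma~\ref{lem:Compact}, and Lemma~\ref{lem:Inequality} applied to $G'$ gives $D>D'$. This contradiction shows that $C>0$.

It follows that $r$, $p'$, $r'$ and $s$ are positive, and so are $K=5s^2$ and $A=(B+r)/p$. The polynomials $\prod(t+\mu_i)$ and $\prod(t+\mu_i')$ thus have positive coefficients, so all $\mu_i$ and $\mu_i'$ are positive. Finally, $B-B'=(A+s)(p-p')\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Proposition~\ref{prop:Heat}, the two manifolds have the same volume $a_0$ and the same $A$, $C$ and $E$. The cover of $(M,g)$ is a compact group $G$ of type (U), so
\[
Ap^2=pB+C>C\qquad\text{and}\qquad E\ge Kp^2 .
\]
These inequalities prevent the cover of $(M',g')$ from being of type (S). Indeed, $\mathbb H^3$ and $\mathbb H^2\times\R$ have $A<0<C$, contrary to the first. The space $\mathbb S^2\times\R$ has $\nabla\Ric=0$ and $n=(c,c,0)$ with $c>0$, hence $K=0$ and $E=-4c^3$, contrary to the second.

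So the cover of $(M',g')$ is a group $G'$ of type (U), and Proposition~\ref{prop:Pair} applies. The positivity of the $\mu_i$ and $\mu_i'$ gives (3) and shows that $G'$ is compact. Lemma~\ref{lem:Groups}(2) then gives (1), and also (2), because
\[
|\pi_1(M)|=\frac{16\pi^2}{a_0B}\neq\frac{16\pi^2}{a_0B'}=|\pi_1(M')| .
\]
By \eqref{eq:K}, statement (4) is the inequality $K>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Fixed}]
The two covers are compact groups of equal volume, so $B=B'$. By Proposition~\ref{prop:Pair} they are isometrically isomorphic. An isomorphism preserves the center, so it also descends to $\SO(3)=S^3/\{\pm1\}$.
\end{proof}

\section{What the first four heat invariants do not determine}\label{sec:Examples}

The relations \eqref{eq:Exchange} can be solved explicitly. Taking $s=1$ produces pairs that satisfy the hypotheses of Theorem~\ref{thm:Main}.

\begin{exa}\label{exa:Lens}
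For an integer $\ell\ge4$, put $p=\ell^2-\ell-1$, $p'=\ell^2+\ell-1$ and $A=p+p'-1=2\ell^2-3$. Let $\mu$ consist of the roots of
\[
t^3-pt^2+At-p'=(t-1)\big(t^2-(p-1)t+p'\big),
\]
and define $\mu'$ by interchanging $p$ and $p'$. All six roots are real and positive, since
\[
(p'-1)^2>(p-1)^2=(\ell-2)^2(\ell+1)^2\ge4(\ell+1)^2>4p'>4p .
\]
The resulting left-invariant metrics on $S^3$ have the same $A$, and both have $C=pp'$, $K=5$ and $E=5(p^2+p'^2)$. They are not locally isometric, as $D=p'^2\ne p^2=D'$.

The numbers $B=Ap-p'$ and $B'=Ap'-p$ are positive integers. Divide the first sphere by a cyclic group of $B'$ left translations, and the second by a cyclic group of $B$ left translations. The two lens spaces have volume $16\pi^2/(BB')$, so they share $a_0,\dots,a_3$. On both,
\[
\frac{|\Ric|^2}{\Scal^2}=\frac12+\frac{5}{2A^2},
\]
which tends to $\frac12$ as $\ell\to\infty$. For $\ell=4$ we have $\mu=(1,5\pm\sqrt6)$, $\mu'=(1,9\pm\sqrt{70})$, $B=300$ and $B'=540$, and groups of orders $9$ and $5$ already equalize the volumes. We do not claim that these pairs are isospectral.
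\end{exa}

\begin{rem}\label{rem:Count}
In the first sentence of Corollary~\ref{cor:Fixed}, ``locally isometric'' cannot be replaced by ``isometric.'' Theorem 1.3 of \cite{LSS2} adds to that sentence a bound of two on the number of isometry classes. This bound plays no role in Theorem~\ref{thm:Main}, and as stated in the arXiv version it fails.

Indeed, give the unit quaternions the left-invariant metric with $\mu=(1,2,3)$ and with $X_1,X_2,X_3$ along $\mathbf i,\mathbf j,\mathbf k$. Its Ricci eigenvalues are distinct. Right multiplication by $\mathbf i$ fixes $X_1$ and negates $X_2$ and $X_3$, so it is an isometry, and similarly for $\mathbf j$ and $\mathbf k$. The quotients $S^3/\langle\mathbf i\rangle$, $S^3/\langle\mathbf j\rangle$ and $S^3/\langle\mathbf k\rangle$ are diffeomorphic, locally isometric and of equal volume, so all their heat invariants agree. On each of them exactly one Ricci eigenline bundle is orientable, and it belongs to a different eigenvalue in each case. Hence no two of the three are isometric. These deck groups are not contained in the identity component of the isometry group, which is the case treated in the classification of \cite[\S2]{LSS2}.
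\end{rem}

\end{document}
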